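\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{corC}{Corollary~C}
\newtheorem*{corD}{Corollary~D}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\pp}{\mathfrak{p}}
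\newcommand{\pb}{\overline{\mathfrak{p}}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bfg}{\boldsymbol{g}}
\newcommand{\bfh}{\boldsymbol{h}}
\newcommand{\bkap}{\boldsymbol{\kappa}}
\newcommand{\Lh}{\widehat{\Lambda}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Str}{\mathrm{Sel}_{\mathrm{str}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Generalized Kato classes at primes of arbitrary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05; Secondary 11G40, 11R23}

\begin{abstract}
Let $E/\Q$ be a non-CM elliptic curve of positive even analytic rank and let $p\geqslant5$. We construct generalized Kato classes for $E$ whatever its reduction at $p$. We prove that they are non-zero exactly when the strict Selmer group is a line and Kato's main conjecture holds at the trivial character. No condition is imposed on $E[p]$. This extends a theorem of Castella--Hsieh for good ordinary primes. In any rank, under the same case of the main conjecture, the first non-zero Kolyvagin derivatives of these classes span the strict Selmer group, and their order determines the Selmer rank.
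\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivating question}

If the $L$-function of an elliptic curve $E/\Q$ has a simple zero at $s=1$, then by Gross--Zagier and Kolyvagin a Heegner point spans $\Sel(\Q,V_pE)$ for every prime $p$. For a double zero, Darmon--Rotger \cite{DR1,DR2} proposed to use instead certain $p$-adic limits of diagonal cycles, the generalized Kato classes. The known non-vanishing theorems for these classes concern Selmer rank two and primes of good ordinary reduction.

\begin{question}
Let $E$ have positive even analytic rank. Do diagonal cycles give non-zero classes in $\Sel(\Q,V_pE)$ for every type of reduction at $p$, and in every rank?
\end{question}

We show that they do, as soon as the cyclotomic main conjecture for $E$ holds at the trivial character.

\subsection{A conjecture of Darmon--Rotger}

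The following notation is fixed throughout. The curve $E/\Q$ has conductor $N$ and no complex multiplication, and $p\geqslant5$ is any prime. The imaginary quadratic field $K$ has discriminant $D_K$, and $p=\pp\pb$ splits in $K$. The ring class character $\chi$ of $K$ has conductor $c_\chi$ prime to $Np$, and $\alpha:=\chi(\pp)\neq\pm1$. Put $\beta=\alpha^{-1}$. Let $L/\Q_p$ be a finite extension containing the values of $\chi$, with ring of integers $\cO$, and put $T=T_pE\ot\cO$ and $V=T[1/p]$. Writing $E^K$ for the quadratic twist, we consider the hypothesis
\begin{equation}\label{H}\tag{H}
L(E,1)=0,\qquad L(E^K,1)\cdot L(E/K,\chi^2,1)\neq0.
\end{equation}

The theta series of $\chi$ and $\chi^{-1}$ each have two $p$-stabilizations. For $p$ good and ordinary, Darmon--Rotger attach to them, and to a choice of test vectors, four classes
\begin{equation}\label{four}
\kappa_{\alpha,\alpha^{-1}},\ \kappa_{\alpha,\beta^{-1}},\ \kappa_{\beta,\alpha^{-1}},\ \kappa_{\beta,\beta^{-1}}\in\rH^1(\Q,V).
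\end{equation}
The part of \cite[Conj.~3.2]{DR2} that concerns Selmer groups reads here as follows.

\begin{conj}[Darmon--Rotger]\label{conj}
Assume \eqref{H}. One of the classes \eqref{four} is non-zero for some choice of test vectors if and only if $\dim_L\Sel(\Q,V)=2$.
\end{conj}

Let $\Str(\Q,V)$ be the kernel of $\loc_p$ on $\Sel(\Q,V)$, and put
\[
d:=\dim_L\Str(\Q,V).
\]
Castella--Hsieh \cite[Thm.~A]{CH} proved that the two middle classes vanish and that $\kappa_{\alpha,\alpha^{-1}}\neq0$ if and only if $d=1$. They assume that $p$ is good and ordinary, that $(N,D_K)=1$, that $E[p]$ is irreducible, and that every inert prime dividing $N$ divides it once and is ramified in $E[p]$. Castella gave a second proof \cite{Cas1}, through a main conjecture for diagonal cycles, and an analogue for CM curves \cite{Cas2}. Both are again for good ordinary primes.

\subsection{Main results}

In \S\ref{ss:GKC} we define the classes \eqref{four} for any reduction at $p$. They depend on a \emph{test datum}, which plays the role of the test vectors. A datum is \emph{good} if certain local trilinear forms do not vanish on it. Good data always exist (Lemma~\ref{lem:good}).

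Let $\mathbf H^i=\varprojlim_j\rH^i(\cO_{\Q_j}[1/p],T)$ be the Iwasawa cohomology over the cyclotomic $\Z_p$-extension, let $\mathbf z\in\mathbf H^1[1/p]$ be Kato's zeta element, and let $J$ be the augmentation ideal of the Iwasawa algebra. Kato's main conjecture \cite[Conj.~12.10]{Kato}, localized at $J$, is the equality
\begin{equation}\label{MC}\tag{MC}
\mathrm{length}\,\bigl(\mathbf H^1_J/(\mathbf z)\bigr)=\mathrm{length}\,\mathbf H^2_J.
\end{equation}

\begin{thmA}
Assume \eqref{H}. For every test datum, $\kappa_{\alpha,\beta^{-1}}=\kappa_{\beta,\alpha^{-1}}=0$ and $\kappa_{\alpha,\alpha^{-1}}\in\Str(\Q,V)$. The last class vanishes unless the datum is good. For a good datum, the following are equivalent:
\begin{itemize}
\item[(i)] $\kappa_{\alpha,\alpha^{-1}}\neq0$.
\item[(ii)] $d=1$ and \eqref{MC} holds.
\end{itemize}
\end{thmA}

Replacing $\chi$ by $\chi^{-1}$ gives the same statement for $\kappa_{\beta,\beta^{-1}}$. Up to a factor $2$, the class $\kappa_{\alpha,\alpha^{-1}}$ is the bottom member of a system of Kolyvagin derivatives $\kappa_\sn$. These are indexed by the admissible sequences $\sn$ of \S\ref{ss:not}, and $|\sn|$ denotes the number of primes at which one differentiates.

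\begin{thmB}
Assume \eqref{H}.
\begin{itemize}
\item[(a)] If $|\sn|<d-1$ then $\kappa_\sn=0$. If $|\sn|=d-1$ then $\kappa_\sn\in\Str(\Q,V)$.
\item[(b)] Suppose that the datum is good and that \eqref{MC} holds. Then $d\geqslant1$, and the classes $\kappa_\sn$ with $|\sn|=d-1$ span $\Str(\Q,V)$. In particular $\rho:=\min\{|\sn|:\kappa_\sn\neq0\}$ is finite, and
\[
\dim_L\Str(\Q,V)=\rho+1,\qquad \dim_L\Sel(\Q,V)=2\lfloor\rho/2\rfloor+2.
\]
\end{itemize}
\end{thmB}

One implication in Conjecture~\ref{conj} therefore holds with no further hypothesis.

\begin{corC}
Assume \eqref{H}. If one of the classes \eqref{four} is non-zero, then $\dim_L\Sel(\Q,V)=2$.
\end{corC}

For the other implication we can use the known cases of the main conjecture. By the comparison of its formulations (see \cite[\S17.13]{Kato} and \cite[Thm.~7.4]{Kob}), \eqref{MC} holds in each of the following cases.
\begin{enumerate}
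\item $p$ is good and ordinary: \cite[Thm.~1.1.2]{BCS} if $E[p]$ is irreducible, and \cite{CGS}, \cite[Thm.~3.0.10]{KY} otherwise.
\item $p$ is multiplicative, and $E[p]$ is irreducible and ramified at another multiplicative prime \cite[Thm.~A]{Ski}.
\item $p$ is supersingular and $E$ is semistable \cite{BSTW}; see also \cite{CLW}.
\item The reduction at $p$ is arbitrary, $E[p]$ is irreducible and ramified at a prime $q\neq p$ of non-split multiplicative reduction, and the semisimplification of $E[p]|_{G_{\Q_p}}$ is not of the form $\mu\oplus\mu(1)$ \cite[Thm.~1.7]{FW}.
\end{enumerate}

\begin{corD}
Assume \eqref{H} and one of {\rm(1)--(4)}, and take a good datum. Then $\kappa_{\alpha,\alpha^{-1}}\neq0$ if and only if $d=1$, and the conclusions of Theorem~B hold. In particular, if $E(\Q)$ has rank $2$ and the $p$-primary Tate--Shafarevich group is finite, then $\kappa_{\alpha,\alpha^{-1}}$ is a basis of $\Str(\Q,V)$.
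\end{corD}

Some of the references in (1)--(4) are preprints. They are used only for Corollary~D.

\begin{rem}
Suppose that $E$ has root number $+1$, that $L(E,1)=0$, and that some prime $q\neq p$ divides $N$ to an odd power. Then pairs $(K,\chi)$ satisfying \eqref{H} exist by \cite{FH,CV}: take $q$ inert and the other primes dividing $Np$ split.
\end{rem}

\begin{rem}
We do not prove all of Conjecture~\ref{conj}. By Theorem~A, when $\dim\Sel(\Q,V)=2$ the remaining implication is \emph{equivalent} to \eqref{MC} together with the non-vanishing of $\loc_p$ on $\Sel(\Q,V)$. In the ordinary case the necessity of the latter was noted in \cite{Cas1}. Theorem~B removes this condition at the price of one derivative: under \eqref{MC}, the Selmer rank is $2$ if and only if $\rho\leqslant1$. The prime $3$, which is allowed in the arXiv version of \cite{CH}, is excluded here in order to quote Theorem~\ref{thm:Ohta}.
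\end{rem}

\subsection{Outline of the proofs}

The arguments of \cite{CH,Cas1} rest on an anticyclotomic $p$-adic $L$-function and its main conjecture, which are not available for general reduction. We work with characters of $p$-power order that are trivial at $p$. Such characters also appear in the proof of the $p$-converse theorem described in \cite{BT}.

\begin{itemize}\item\emph{Step 1: An Euler system and its reciprocity law.}\end{itemize}

We write the diagonal class as a cup product of two classes attached to theta series. This gives an anticyclotomic Euler system, constructed for good ordinary $p$ by Castella--Do \cite{CD}. Its dual exponential is a product of two forms of weight one (Theorem~\ref{thm:ERL}). Laws of this shape, at any level at $p$, are due to Kato \cite{Kato} for two Eisenstein classes and to Burungale--Sangiovanni Vincentelli \cite{BS} for an Eisenstein class and a theta class. Like them we compute on the Tate curve. Our argument applies to any two measure-valued classes.

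\begin{itemize}\item\emph{Step 2: Comparison with Kato's Euler system.}\end{itemize}

Let $z_\sn^+$ and $z_\sn^-$ be the derivatives of Kato's classes for $E$ and $E^K$. Their dual exponentials are limits of Kurihara's numbers \cite{Kur}, up to normalization. Using modular symbols over $K$, we prove in Theorem~\ref{thm:square} that
\[
\exp^*(\kappa_\sn)^2=\pm C\cdot\exp^*(z^+_\sn)\cdot\exp^*(z^-_\sn).
\]

\begin{itemize}\item\emph{Step 3: Descent.}\end{itemize}

Global duality shows that, for generic $\sn$ of large even length, the right-hand side detects \eqref{MC} and the left-hand side detects the derivatives of order $d-1$. This step adapts the rigidity arguments of Mazur--Rubin \cite{MR}. The link between Kato's Kolyvagin system and the main conjecture appears, under further hypotheses, in \cite{Kim,BCGS}. To avoid conditions on $E[p]$ we use Sweeting's ultraprimes \cite{Swe}.

\section{Derived classes}

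In this section we set up Kolyvagin derivatives with coefficients in $V$.

\subsection{Notation and definitions}\label{ss:not}

Fix an isomorphism $\bC\simeq\bC_p$ inducing $\pp$. Let $\epsilon$ be the cyclotomic character and $\tau$ a complex conjugation. Frobenius elements are arithmetic. Fix an integer $M\geqslant5$ prime to $p$, divisible by $D_Kc_\chi^2$ and by the prime-to-$p$ part of $N$. Fix a finite set $\Sigma$ of primes containing those dividing $Mp$, such that the primes of $K$ above $\Sigma$ generate the class group.

Let $F\in\{\Q,K\}$. At every finite place $v$ we have $\rH^0(F_v,V)=\rH^2(F_v,V)=0$. Hence $\rH^1(F_v,V)=0$ for $v\nmid p$, and $\rH^1(\Q_p,V)$ is a plane. The Tate pairing on this plane is symmetric and has exactly two isotropic lines. One of them is $\rH^1_f$, the kernel of $\exp^*:\rH^1(\Q_p,V)\to L$. For a global class we write $\exp^*$ for $\exp^*\circ\,\loc_\pp$.

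By Serre's open image theorem, the closed second derived subgroup $G_K''$ acts on $T_pE$ through an open subgroup of $\mathrm{SL}_2(\Z_p)$. Fix $\sigma_u\in G_K''$ acting as a unipotent $u\neq1$.

Let $n=\{\lambda_1,\dots,\lambda_r\}$ be a set of primes of $K$ above distinct split primes $\ell_1,\dots,\ell_r\notin\Sigma$. We call $n$ \emph{$m$-admissible} if each $\lambda\in n$, lying above $\ell$, satisfies the following.
\begin{itemize}
\item $\lambda$ splits in the ray class field of conductor $Mp^m$, and a chosen Frobenius $\Fr_\lambda$ acts on $T/p^m$ as $u$.
\item There is a chosen character $\nu_\lambda:G_K\to G_\ell$, with $G_\ell$ cyclic of order $p^m$, which is unramified outside $\lambda$, surjective on inertia at $\lambda$, and trivial on the decomposition groups above $\Sigma$ and above the other $\ell_i$.
\end{itemize}
Then $\ell\equiv1\pmod{Mp^m}$, $a_\ell:=a_\ell(E)\equiv2\pmod{p^m}$ and $\chi(\lambda)=\chi(\ol\lambda)=1$. We also write $n$ for $\prod\ell_i$. Put $G_n=\prod G_\ell$ and $\nu_n=\prod\nu_\lambda$. Fix a generator $1+t_\ell$ of $G_\ell$. Let $\mathrm N_\ell$ be the norm element of $G_\ell$ and $\aug_\ell$ the map $t_\ell\mapsto0$.

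An \emph{admissible sequence} of length $|\sn|=r$ is a sequence $\sn=(n_m)_{m\geqslant1}$ of ordered $m$-admissible sets with $r$ elements. We treat its $r$ components as primes, and write $\sn\lambda$ and $\sn/\lambda$ for the result of adding or removing one.

Fix a non-principal ultrafilter on the positive integers. All limits in $m$ are taken along it. For each $j$ the groups $\rH^i(G_{F,\Sigma n_m},T/p^j)$ have bounded order, so their ultraproduct is finite. Taking the inverse limit over $j$ and inverting $p$ gives a finite-dimensional space $\sH^i_\sn(F,V)$. The same definition applies to local cohomology, to the twist of $V$ by the character of $K/\Q$, and to successive extensions of these, even when the extension depends on $m$. Ultraproducts, and inverse limits of finite groups, are exact. So the long exact sequences, local duality and Poitou--Tate duality remain valid (cf.\ \cite{Swe}). For $\sn=\emptyset$ we recover $\rH^i(G_{F,\Sigma},V)$, and $\sH^1_\sn$ is the subspace of $\sH^1_{\sn\lambda}$ of classes unramified above $\ell$.

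Let $w$ be a prime of $F$ above a component $\ell$ of $\sn$. There is an exact sequence
\[
0\to\sH^1_{\rm ur}=V/(u-1)V\to\sH^1(F_w,V)\to V^{u=1}\to0,
\]
with $u$ replaced by its $\tau$-conjugate if $w=\ol\lambda$. So $\sH^1(F_w,V)$ is again a plane with two isotropic lines. One is $\sH^1_{\rm ur}$. The other is called \emph{transverse} and denoted $\sH^1_{\rm tr}$. It consists of the classes $\xi\cup y$ with $y\in V^{u=1}$, for any sequence $\xi$ of totally ramified characters $G_{F_w}\to\Z/p^m$. If $\sn\lambda$ is admissible, evaluation at $\Fr_\lambda$ gives a linear form
\[
v_\lambda:\sH^1_\sn(K,V)\to V/(u-1)V\simeq L.
\]

\begin{lem}\label{lem:cheb}
Let $\sn$ be admissible. The forms $v_\lambda$ with $\sn\lambda$ admissible are Zariski dense in the dual of $W=\sH^1_\sn(K,V)$.
\end{lem}

\begin{proof}
Let $\mathcal N$ and $H$ be the kernel and image of $G_K''\to\mathrm{SL}_2(\Z_p)$. By Lazard's theorem and Whitehead's lemmas, $\rH^i(H,V)=0$ for $i\leqslant2$. By inflation-restriction, $\rH^1(G_K/\mathcal N,T/p^j)$ is therefore killed by a power of $p$ independent of $j$. Evaluating cocycles gives a $G_K$-equivariant homomorphism $\prod_m\mathcal N\to\mathrm{Hom}_L(W,V)$, and by the previous sentence no non-zero element of $W$ is killed by its whole image. As $V$ is absolutely irreducible, the image spans $\mathrm{Hom}_L(W,V)$. Being a subgroup, it is Zariski dense.

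Let $\sigma=(\sigma_m)\in\prod_m\mathcal N$. Choose a degree one prime $\lambda_m$ whose Frobenius is $\sigma_u\sigma_m$ on a sufficiently large finite extension of $K$. Then $v_\lambda(x)=x(\sigma_u)+x(\sigma)$ for $x\in W$, so it remains to check admissibility. Since $\sigma_u\sigma_m\in G_K''$, we may assume that $\lambda_m$ splits in any given finite metabelian extension of $K$. Take one containing the ray class field, the fields cut out by $\nu_{n_m}$ and $\nu_{n_m}^\tau$, and all $p^m$-th roots of the elements of $U=\cO_K[1/\Sigma n_m]^\times$. The maximal abelian extension of conductor $\lambda_m$ split above $\Sigma n_m$ has group $(\cO_K/\lambda_m)^\times/U$, generated by inertia. This group has a cyclic quotient of order $p^m$, which gives $\nu_{\lambda_m}$.
\end{proof}

\subsection{Kolyvagin derivatives}

Let $\Lambda=\cO[[s]]$ and $\Lh=L[[s]]$. Let $\gamma:G_F\to(1+s)^{\Z_p}$ be a character unramified outside $p$, such that $\gamma(\Fr_w)\neq1$ whenever $w\nmid p$ lies over a prime split in $K$. Put $\mathbf T=T\ot\Lambda(\gamma)$ and $\mathbf V=V\ot\Lh(\gamma)$. The cohomology of $\mathbf V$ is defined as the inverse limit of that of the $\mathbf V/s^k$. For $w$ above $\sn$ we have $\gamma(\Fr_w)\to1$ as $m\to\infty$, so $\sH^1(F_w,\mathbf V)=\sH^1(F_w,V)\ot\Lh$.

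Let $G_F$ act on $\Z_p[G_n]$ through $\xi_n=\prod\xi_\ell$. Here $\xi_n=\nu_n^\tau/\nu_n$ if $F=K$, while for $F=\Q$ it is the composite of $\nu_n^{\pm1}$ with the transfer map. An \emph{Euler system} is a collection $c_n\in\rH^1(G_{F,\Sigma n},\mathbf T[G_n])$, for all $m$ and all $m$-admissible $n$, such that
\[
\aug_\ell(c_n)=Q_\ell\, c_{n/\ell},\qquad Q_\ell\equiv(\text{unit of }\Lambda)\cdot(\gamma(\Fr_w)-1)^2\pmod{p^m},
\]
where $Q_\ell\in\Lambda$ and $w\mid\ell$.

\begin{prop}\label{prop:der}
An Euler system determines classes $D_\sn\in\sH^1_\sn(F,\mathbf V)$, with $D_\emptyset=c_1$, such that:
\begin{itemize}
\item[(a)] For $v\mid p$, $\loc_vD_\sn$ is the limit of the coefficient of $\prod t_\ell$ in $\loc_vc_{n_m}\in\rH^1(F_v,\mathbf T)[G_{n_m}]$.
\item[(b)] For $\lambda\in\sn$ and $w\mid\ell$, $\loc_wD_\sn$ is the image of $\loc_wD_{\sn/\lambda}$ under an isomorphism $\sH^1_{\rm ur}\ot\Lh\simeq\sH^1_{\rm tr}\ot\Lh$.
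\end{itemize}
\end{prop}

\begin{proof}
Put $B_n=\Z_p[t_\ell]_{\ell\mid n}/(t_\ell^2)$. Then $B_n/p^m$ is a quotient of $\Z_p[G_n]$ in which each $\mathrm N_\ell$ vanishes. The $c_{n_m}$ define a class in $\sH^1_\sn(F,\mathbf V\ot B_n)$. It vanishes modulo each $t_\ell$, because $Q_\ell\to0$. The functor $\sH^1_\sn$ is left exact on successive extensions of $V$, since these have no invariants. So the class equals $(\prod t_\ell)D_\sn$ for a unique $D_\sn$, and (a) is clear.

For (b), fix $m$, write $n=n_m$ and $x=\gamma(\Fr_w)$, and choose cocycles with $\aug_\ell(c_n)=Q_\ell c_{n/\ell}$ exactly. The module $\rH^1(I_w,\mathbf T[G_n])=\mathbf T[G_{n/\ell}](-1)$ has no Frobenius invariants, as $x$ is not constant. So, up to a coboundary, $c_n|_{G_{F_w}}$ takes values in the inertia invariants $\mathrm N_\ell\mathbf T[G_n]$. Its image in $\mathbf T/p^m\ot B_n$ is therefore the coboundary of an element $y_0+t_\ell y_1$, with $y_i\in\mathbf T/p^m\ot B_{n/\ell}$.

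Reducing modulo $t_\ell$ gives $(xu-1)y_0=Q_\ell\,c_{n/\ell}(\Fr_w)$. Now $(xu-1)(xu^{-1}-1)=(x-1)^2$, which is not a zero divisor in $\Lambda/p^m$. Hence
\[
y_0=(\text{unit})\cdot(xu^{-1}-1)\,c_{n/\ell}(\Fr_w).
\]
Next reduce modulo $(p^j,s^k)$, with $m$ so large that $x=1$ and $Q_\ell=0$. Then $c_n=t_\ell c'$ for a global cocycle $c'$. Expanding the coboundary of $y_0+t_\ell y_1$ shows that $\loc_wc'$ is cohomologous to $\xi_\ell\cup y_0$. In the limit, $c'$ and $c_{n/\ell}$ become $D_\sn$ and $D_{\sn/\lambda}$, each multiplied by $\prod_{\ell'\neq\ell}t_{\ell'}$. As $G_{F_w}$ acts trivially on $B_{n/\ell}$, we obtain
\[
\loc_wD_\sn=(\text{unit})\cdot\xi_\ell\cup(u-1)D_{\sn/\lambda}(\Fr_w).
\]
This proves (b), since $u-1$ maps $V/(u-1)V$ isomorphically onto $V^{u=1}$.
\end{proof}

\section{An explicit reciprocity law in weights $(2,1,1)$}

In this section we compute the dual exponential of a cup product of two measure-valued classes on a modular curve with arbitrarily deep level at $p$.

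\subsection{Preliminaries}

For $M'\geqslant5$ prime to $p$, let $Y(M')/\Q$ classify elliptic curves $A$ with an embedding $\mu_{M'}\hookrightarrow A$. Let $\mathcal T$ be the $p$-adic Tate module of the universal curve. The sheaf $\cD=\Z_p[[\mathcal T\smallsetminus p\mathcal T]]$ of measures on primitive vectors is a module over $\Lambda_D=\Z_p[[\Z_p^\times]]$. For a finite $\Lambda_D$-algebra $R$, given by a character $\bk:\Z_p^\times\to R^\times$, put $\cD_R=\cD\ot_{\Lambda_D}R$. We speak of \emph{weight two} if $\bk$ has finite order and of \emph{weight one} if $\bk(a)=a^{-1}$.

For $e\geqslant1$, let $Y(M',e)$ classify in addition a decomposition $A[p^e]=C_1\oplus C_2$ into cyclic subgroups. Fix a basis $\boldsymbol\zeta=(\zeta_{p^j})$ of $\Z_p(1)$, so that the Weil pairing $\langle\ ,\ \rangle$ takes values in $\Z_p$. On $Y=Y(M',e)$ there is a pairing
\begin{equation}\label{pairing}
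\cD_R\ot_R\cD_R\to R(\bk\circ\epsilon).
\end{equation}
It sends $[x]\ot[y]$ to $\bk(\langle x,y\rangle)$ if $x$ and $y$ reduce to generators of $C_1$ and $C_2$, and to $0$ otherwise. As $Y$ is affine, the Hochschild--Serre spectral sequence attaches to a class $\xi\in\rH^2(Y_F,-)$, over any field $F$, a class $[\xi]\in\rH^1(F,\rH^1(\ol Y,-))$.

For the rest of this section $F$ is a finite extension of $\Q_p(\zeta_{p^e})$. Let $\cK$ be the fraction field of the $p$-adic completion of $\cO_F((q^{1/p^e}))$, and let $\cC$ be its completed algebraic closure. Put $G=G_\cK$, $G'=G_{\cK\ol F}$ and $\cK'=\cK\widehat\ot_F\bC_p$.

The Tate curve over $\cK$ has Tate module with basis $\boldsymbol\zeta$ and $\mathbf q=(q^{1/p^j})$. Let $b$ be the Kummer cocycle of $q$. Then $\sigma\in G$ sends $\mathbf q+z\boldsymbol\zeta$ to $\mathbf q+(\sigma z)\boldsymbol\zeta$, where
\[
\sigma z:=\epsilon(\sigma)z+b(\sigma).
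\]
Put $z_1=1$, $z_2=0$ and $U_i=z_i+p^e\Z_p$. Taking $C_i$ to be generated by $\zeta_{p^e}^{z_i}q^{1/p^e}$ gives a $\cK$-point of $Y$, at which we take $q$-expansions.

\begin{lem}\label{lem:Tate}
Let $\sigma_1\in G'$ satisfy $b(\sigma_1)=p^e$. Let $W$ be a $\Q_p$-Banach space on which $G'$ acts through $b$, with $\|\sigma_1-1\|<p^{-1/(p-1)}$. Then the cohomology of $G'$ with values in $W\widehat\ot\cC$ is that of the two-term complex $\sigma_1-1:W\widehat\ot\cK'\to W\widehat\ot\cK'$.
\end{lem}

\begin{proof}
The completion of $\cK'(q^{1/p^\infty})$ is perfectoid. So we may replace $\cC$ by this field and $G'$ by $\sigma_1^{\Z_p}$. The field has the orthonormal $\cK'$-basis $q^{r/p^e}$, for $r\in\Z[1/p]\cap[0,1)$. On the summand with $r\neq0$, the element $\sigma_1$ acts as $\zeta\cdot\sigma_1|_W$ for a $p$-power root of unity $\zeta\neq1$. Since $|\zeta-1|\geqslant p^{-1/(p-1)}$, the operator $\sigma_1-1$ is invertible there, with uniformly bounded inverse.
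\end{proof}

In particular $\rH^1(G',\cC(1))=\cK'\cdot b$ and $\rH^2(G',\cC(1))=0$. Let $\omega:\rH^1(\ol Y,\Q_p(1))\to M_2(Y)\ot\bC_p$ be the Hodge--Tate map, with values in differentials with logarithmic poles. We use two standard facts, valid for any modular curve.
\begin{itemize}
\item[(HT1)] The pull-back of $y\in\rH^1(\ol Y,\Q_p(1))$ to $\rH^1(G',\cC(1))$ is $(\omega(y)/d\log q)\cdot b$. See \cite{Hyo} and \cite[\S3.3]{Sch}.
\item[(HT2)] The map $\omega$ sends $y\in\rH^1(F,\rH^1(\ol Y,\Q_p(1)))$ to $\exp^*(y)\cdot\log\epsilon$. See \cite[II, \S1]{KatoL}.
\end{itemize}

At the Tate curve, $[a(\mathbf q+z\boldsymbol\zeta)]\mapsto\bk(a)[z]$ for $z\in U_i$, extended by zero, defines a $G$-equivariant map $\cD_R\to R[[U_i]]$. Let $c\in\rH^1(\ol Y,\cD_R(1))$. Taking total mass on $U_i$ gives a class in $\rH^1(G',R(1))$. We write its image in $\rH^1(G',\cC(1))\widehat\ot R$ as $\phi_i(c)\cdot b$. The map $\rH^1(G',\Z_p(1))\to\cK'\cdot b$ has bounded image. So for $R=\Lambda_D$ the element $\phi_i(c)$ is a bounded $\cK'$-valued measure on $\Z_p^\times$, and $\phi_i$ commutes with specialization.

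\subsection{The reciprocity law}

\begin{thm}\label{thm:ERL}
Let $R$ be the ring of integers of a finite extension of $\Q_p$, with $\bk(a)=a^{-1}$. For $c_1,c_2\in\rH^1(Y_F,\cD_R(1))$, the form $\exp^*[c_1\cup c_2]$ has $q$-expansion
\[
\pm\,\phi_1(c_1)\,\phi_2(c_2)\,d\log q,
\]
where the sign depends only on conventions.
\end{thm}

\begin{proof}
By linearity take $R=\Z_p$. Pull back to $\cK$ and view $c_i$ in $\rH^1(G,\Z_p[[U_i]](1))$. Up to sign, the pairing \eqref{pairing} is integration of $1/(z-w)$ over $U_1\times U_2$.

For $p^{-1/2}<\varrho<1$, let $D_{i,\varrho}$ be the Banach space of linear forms $\mu$ on $\Q_p[z]$ whose moments $m_j(\mu)=\mu((z-z_i)^j)$ satisfy $|m_j(\mu)|\varrho^{-j}\to0$. It receives the measures on $U_i$, and $G$ acts on it isometrically. The pairing extends to $D_{1,\varrho}\times D_{2,\varrho}$, because $1/(z-w)\in\Z_p[[z-1,w]]$.

\emph{Claim.} If the mass $m_0(c)$ of a class $c\in\rH^1(G,D_{i,\varrho}\widehat\ot\cC(1))$ vanishes in $\rH^1(G',\cC(1))$, then $c$ becomes zero when $\varrho$ is increased.

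Put $(\partial\mu)(P)=\mu(P')$, so that $m_j(\partial\mu)=jm_{j-1}(\mu)$. Then $\sigma_1=\exp(p^e\partial)$ and $\|p^e\partial\|<p^{-1/2}$. Thus Lemma~\ref{lem:Tate} applies, and $\sigma_1-1$ is $\partial$ times a commuting invertible operator. The operator $\partial$ is injective. So there are no $G'$-invariants, and restriction to $G'$ is injective on $\rH^1$. If $m_0(\mu)=0$, then $\mu=\partial\mu'$ with $m_j(\mu')=m_{j+1}(\mu)/(j+1)$, and $\mu'$ satisfies the growth condition for any larger $\varrho$. This proves the claim.

The formula $c_i^0(\sigma)(P)=\int_{z_i}^{\sigma z_i}P(z)\,dz$ defines a cocycle of $G$ with values in $D_{i,\varrho}(1)$. Its mass $b+(\epsilon-1)z_i$ is cohomologous to $b$. The element $\phi_i(c_i)$ is $G$-invariant, so it lies in $\cK$. By the claim, $c_i=\phi_i(c_i)c_i^0$ after increasing $\varrho$.

It remains to compute $c_1^0\cup c_2^0$. Put $f(y)=y\log y$, so that $\partial_z\partial_wf(z-w)=-1/(z-w)$, and put $k(\sigma)=f(1-b(\sigma))$. Using $f(\epsilon y)=\epsilon f(y)+\epsilon y\log\epsilon$, we find
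\[
(c_1^0\cup c_2^0)(\sigma,\sigma')=\int_{z=1}^{\sigma1}\int_{w=\sigma0}^{\sigma\sigma'0}\frac{dw\,dz}{z-w}
=\log\epsilon(\sigma)\cdot\epsilon(\sigma)b(\sigma')-\bigl(\epsilon(\sigma)k(\sigma')-k(\sigma\sigma')+k(\sigma)\bigr).
\]
The last bracket is a coboundary. Hence $c_1\cup c_2=\pm\phi_1(c_1)\phi_2(c_2)\log\epsilon\cup b$ in $\rH^2(G,\cC(1))$. Apply the edge map to $\rH^1(F,\cK'\cdot b)$. By (HT1) and (HT2), the left side becomes $(\exp^*[c_1\cup c_2]/d\log q)\log\epsilon\cdot b$. Finally, $y\mapsto y\log\epsilon$ embeds $\cK$ in $\rH^1(F,\cK')$ by Tate's theorem.
\end{proof}

\section{Euler system construction of theta elements}

In this section we construct the Euler system and express its dual exponential through central $L$-values.

\subsection{Ordinary $\Lambda$-adic forms}

Let $X_j$ be the complete modular curve obtained by adding to $Y(M')$ a point of order $p^j$. Let $H(M')$ be the ordinary part, for the transpose of $U_p$, of $\varprojlim_j\rH^1(\ol X_j,\Z_p(1))$. It maps to $\rH^1(\ol{Y(M')},\cD(1))$. For $c=(c_j)\in H(M')$ and $a\in\Z_p^\times$, let $F_{j,a}(q)\,d\log q$ be the value of $\omega(c_j)$ at $(\mathrm{Tate}(q^{p^j}),\mu_{M'},q^a)$. The series $F_{j,a}$ is an Atkin--Lehner transform of $\omega(c_j)$, and is an ordinary cusp form. Let $\Phi(c)$ be the measure on $\Z_p^\times$ that gives $a+p^j\Z_p$ the mass $U_p^jF_{j,a}$.

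Let $S^o(M')\subset\Lambda_D[[q]]$ be the module of ordinary $\Lambda_D$-adic cusp forms, and put $\mathcal W=W(\ol{\mathbf F}_p)$. Fix a Frobenius element $\sigma_0\in G_{\Q_p}$ with $\epsilon(\sigma_0)=1$.

\begin{thm}[Hida, Wiles, Ohta]\label{thm:Ohta}
The module $H(M')$ is finite projective over $\Lambda_D$, and specializes in weight two to the ordinary cohomology of the $X_j$. There is an exact sequence $0\to H^+\to H(M')\to H^-\to0$ of Hecke and $G_{\Q_p}$-modules, with $H^-$ unramified, and $\Phi$ induces an isomorphism
\[
(H^-\widehat\ot\mathcal W)^{G_{\Q_p}}\simeq S^o(M').
\]
Normalize the Hecke operators so that $\Phi$ is equivariant. Then $\sigma_0$ acts on $H^-$ as $U_p$ and on $H^+$ as $\langle p\rangle U_p^{-1}$, where $\langle p\rangle$ is the tame diamond operator. The eigenspace of a weight two eigenform $\sum a_nq^n$ is a sum of copies of the representation on which $\Fr_q$ has trace $a_q$.
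\end{thm}

\begin{proof}
See \cite{Oh1,Oh2} and \cite[\S\S7.2--7.4]{KLZ}. Those references use a point of order $M'$ in place of $\mu_{M'}$. The two models are identified by the Atkin--Lehner map at $M'$.
\end{proof}

Let $\Psi:G_K\to(1+s)^{\Z_p}\subset\Lambda^\times$ be the tautological character of the $\Z_p$-extension unramified outside $\pb$. Define $\bk$ by
\[
\Psi\Psi^\tau=\epsilon\cdot(\bk\circ\epsilon).
\]
This makes $\Lambda$ a finite flat $\Lambda_D$-algebra, and $s=0$ is a point of weight one.

For $a\in\Lambda^\times$ fix a unit $\Omega_a\in\Lambda\widehat\ot\mathcal W$ with $\sigma_0\Omega_a=a\Omega_a$. Let $R=\Lambda[G_n]$, and let $\bfg\in S^o(M')\ot R$ satisfy $U_p\bfg=a\bfg$ and $\langle p\rangle\bfg=\bfg$. Then $\Omega_a\Phi^{-1}(\bfg)$ lies in $H^-\ot R$. Lift it to $H(M')\ot R$ and apply $\sigma_0-\langle p\rangle U_p^{-1}$. The result
\[
c(\bfg)\in H(M')\ot R
\]
does not depend on the lift. Hence the map $c$ commutes with Hecke and diamond operators, with degeneracy maps, and with $\aug_\ell$. It satisfies $\sigma_0c(\bfg)=a\,c(\bfg)$ and $\Phi(c(\bfg))=\Omega_a(a-a^{-1})\bfg$. For theta series these classes are variants of those of \cite{BS}.

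\begin{lem}\label{lem:phi}
We have $\phi_i(c(\bfg))=\Omega_a(a-a^{-1})(pa)^{-e}\cdot\bfg(\zeta_{p^e}^{z_i}q^{1/p^e})$.
\end{lem}

\begin{proof}
Let $c\in H(M')$, $a'\in\Z_p^\times$ and $j\geqslant e$. By (HT1), the measure $\phi_i(c)$ gives $a'+p^j\Z_p$ the mass
\[
\sum_{z\in U_i/p^j}p^{-j}F_{j,a'}(\zeta_{p^j}^zq^{1/p^j})=p^{-e}(U_p^{j-e}F_{j,a'})(\zeta_{p^e}^{z_i}q^{1/p^e}).
\]
So $\phi_i(c)$ is $p^{-e}U_p^{-e}\Phi(c)$ evaluated at $\zeta_{p^e}^{z_i}q^{1/p^e}$. Now extend scalars to $R$.
\end{proof}

\subsection{Generalized Kato classes}\label{ss:GKC}

A \emph{test datum} consists of an integer $M$ as in \S\ref{ss:not}, an integer $e\geqslant1$, two positive divisors $d_1,d_2$ of $M/D_Kc_\chi^2$, and an element $\pi\in\mathrm{Hom}_\Q(\mathrm{Jac}\,X,E)\ot\cO$. Here $X$ is the compactification of $Y=Y(M,e)$. Through the Manin--Drinfeld splitting, $\pi$ gives a map $\rH^1(\ol Y,\cO(1))\to V$. We scale $\pi$ so that its image lies in $T$.

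For $n$ admissible, put $\psi_1=\chi\Psi\nu_n$ and $\psi_2=\chi^{-1}\Psi/\nu_n^\tau$, and
\[
\bfg_n=\sum_{(\mathfrak a,\,\pb\lambda_1\cdots\lambda_rc_\chi)=1}\psi_1(\mathfrak a)q^{d_1\mathbf N\mathfrak a},\qquad
\bfh_n=\sum_{(\mathfrak a,\,\pb\ol\lambda_1\cdots\ol\lambda_rc_\chi)=1}\psi_2(\mathfrak a)q^{d_2\mathbf N\mathfrak a}.
\]
These CM families lie in $S^o(Mn)\ot R$. Their tame characters are inverse to each other and trivial at $p$. Their $U_p$-eigenvalues are $\alpha^{\pm1}\Psi(\pp)$, independently of $n$.

The group $G_K$ acts on $c(\bfg_n)$ through $\psi_1$. To see this, specialize to a point of weight two. The class then lies in a sum of copies of $\psi_1\oplus\psi_1^\tau$, and $\sigma_0$ acts on it by $\psi_1(\sigma_0)$. At all but finitely many points this differs from $\psi_1^\tau(\sigma_0)=\psi_1(\sigma_0)^{-1}$, and the remaining points are Zariski dense. Likewise $G_K$ acts on $c(\bfh_n)$ through $\psi_2$.

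The sheaf $\cD_R$ has no non-zero geometric global sections. By Hochschild--Serre, $c(\bfg_n)$ therefore descends uniquely to the curve of level $\mu_M$ and $\Gamma_0(n)$ over $\cO_K[1/\Sigma n]$. Its coefficients are $\cD_R(1)\ot\psi_1^{-1}$, twisted by the local system given by its character at $n$. The same holds for $c(\bfh_n)$, with $\psi_2$ and the inverse local system. Let $Y_n\to Y$ be the covering of level $\Gamma_0(n)$. Take the cup product on $Y_n$ under \eqref{pairing}, and define
\[
\bkap_n:=\pi\,\mathrm{Tr}_{Y_n/Y}\,[c(\bfg_n)\cup c(\bfh_n)]\in\rH^1(G_{K,\Sigma n},\mathbf T[G_n]).
\]
The Galois action on $R$ is by $\epsilon\cdot(\bk\circ\epsilon)/\psi_1\psi_2=\gamma\,\nu_n^\tau/\nu_n$, where $\gamma=\Psi^\tau/\Psi$. A split prime has non-trivial Frobenius in the anticyclotomic $\Z_p$-extension, so $\gamma$ is as in Proposition~\ref{prop:der}.

We define $\kappa_{\alpha,\alpha^{-1}}$ as the corestriction to $\Q$ of $\bkap_1|_{s=0}$. For $\kappa_{\alpha,\beta^{-1}}$ we do the same with $c(\bfh_1)$ replaced by $\tau c(\bfh_1')$, where $\bfh_1'$ is defined like $\bfh_1$ but with $\chi$ in place of $\chi^{-1}$. In that case $G_K$ acts trivially on the coefficients $\Lambda$. The other two classes in \eqref{four} are obtained by inverting $\chi$.

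\begin{prop}\label{prop:norm}
The classes $\bkap_n$ form an Euler system, with
\[
Q_\ell=\ell-1+a_\ell/\ell-\gamma(\lambda)-\gamma(\lambda)^{-1}.
\]
\end{prop}

\begin{proof}
Put $x=\Psi(\lambda)$ and $y=\Psi(\ol\lambda)$, so that $xy=\ell\bk(\ell)$. Put $c=c(\bfg_{n/\ell})$ and $c'=c(\bfh_{n/\ell})$. Let $\varpi_1,\varpi_2:Y_n\to Y_{n/\ell}$ be the degeneracy maps $q\mapsto q$ and $q\mapsto q^\ell$. The universal $\ell$-isogeny identifies $\varpi_2^*\cD$ with $\cD$, and $\Phi(\varpi_2^*c)(q)=\ell\,\Phi(c)(q^\ell)$. The characters $\chi$ and $\nu_{n/\ell}$ are trivial above $\ell$, so comparing $q$-expansions gives
\[
\aug_\ell\,c(\bfg_n)=\varpi_1^*c-\ell^{-1}x\,\varpi_2^*c,\qquad
\aug_\ell\,c(\bfh_n)=\varpi_1^*c'-\ell^{-1}y\,\varpi_2^*c'.
\]
On $c$ and $c'$ the operator $\varpi_{1*}\varpi_2^*=\bk(\ell)^{-1}T_\ell$ acts by $\bk(\ell)^{-1}(x+y)$. After $\pi$ it acts by $a_\ell$. The isogeny multiplies the Weil pairing by $\ell$, so $\varpi_2^*c\cup\varpi_2^*c'=\bk(\ell)^{-1}\varpi_2^*(c\cup c')$. The projection formula now gives the factor
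\[
(\ell+1)-(x+y)^2/xy+a_\ell/\ell=Q_\ell.
\]
Modulo $p^m$ this is $-\gamma(\lambda)^{-1}(\gamma(\lambda)-1)^2$.
\end{proof}

Let $\kappa_\sn\in\sH^1_\sn(K,V)$ be the reduction modulo $s$ of the derivative $D_\sn$ of this Euler system.

\subsection{Diagonal cycles}

Specialize $R$ at a point of weight two, and take $j\geqslant e$ with $\bk$ trivial on $1+p^j\Z_p$. Let $Z$ be the complete curve obtained by adding to $Y(Mn,e)$ a full level $p^j$ structure. Let $K'$ be a number field over which its geometric components $Z_i$ and its cusps are defined. Let $\Delta_i\in\mathrm{CH}^2(Z_i^3)_0$ be the Gross--Schoen modified diagonal, based at a cusp $o$.

The pairing \eqref{pairing} now factors through measures on $A[p^j]$, which form a constant sheaf on $Z$. So on $Z$ each of the cup products of \S\ref{ss:GKC} is a finite sum $\sum\bk(\langle x,y\rangle)\,c_x\cup c'_y$ of cup products of classes with rank one coefficients. These classes extend over the cusps, since their residues vanish. Let $w=(w_i)\in\bigoplus_i\rH^1(\ol Z_i)^{\ot2}$ be the corresponding sum of tensors of geometric classes.

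\begin{lem}\label{lem:diag}
Over $K'$, and up to a non-zero rational factor, the specialized class is the image under $\pi$ of $\sum_i\mathrm{pr}_{1*}(\mathrm{AJ}(\Delta_i)\cup\mathrm{pr}_{23}^*w_i)$.
\end{lem}

\begin{proof}
Consider one term $a\cup a'$ on $Z_i$. The map $\pi$ kills the geometric classes of $a$ and $a'$, because $V$ has no $G_{K'}$-stable line. So we may subtract their values at $o$ and assume that $a|_o=a'|_o=0$. In $\mathrm{pr}_{1*}(\mathrm{cl}(\Delta_i)\cup\mathrm{pr}_2^*a\cup\mathrm{pr}_3^*a')$, only two of the seven terms of $\Delta_i$ then survive. The small diagonal gives $a\cup a'$. The curve $\{(o,z,z)\}$ gives a multiple of $\mathrm{cl}(o)$, which vanishes on the open curve. The lemma follows because the Hochschild--Serre spectral sequence is compatible with products and push-forward.
\end{proof}

Thus our classes are limits at weight one of the Abel--Jacobi images of the diagonal cycles $(A,x,y)\mapsto(A,(A,x),(A,y))$, weighted by the Weil pairing. This is the construction of \cite{DR1,DR3}. There $p\nmid N$, $e=1$, and $\pi$ is given by degeneracy maps.

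\begin{prop}\label{prop:strict}
We have $\loc_{\pb}(\kappa_\sn)=0$ for all $\sn$.
\end{prop}

\begin{proof}
At a point of weight two, $\bkap_n$ has coefficients $W=V\ot\psi$. Here $\psi$ is an algebraic Hecke character of weight zero, equal to $\epsilon^{-1}$ on an open subgroup of inertia at $\pb$. By Lemma~\ref{lem:diag} and \cite[Thm.~B]{NN}, the class lies in $\rH^1_g$ at $\pb$. Over any finite extension of $K_{\pb}$ we have $\mathrm{Fil}^0D_{\rm dR}(W)=D_{\rm dR}(W)$. The Frobenius eigenvalues on $D_{\rm cris}(W)$ and $D_{\rm cris}(W^*(1))$ have weight $-1$ or $-2$, so none equals $1$. The Bloch--Kato dimension formula gives $\rH^1_g=0$.

Hence, for each character of $G_n$, the class $\loc_{\pb}\bkap_n$ vanishes at infinitely many points of $\Lambda$, and so it is $\Lambda$-torsion. The module $\rH^1(K_{\pb},\mathbf T)$ has no $s$-torsion, because $\rH^0(K_{\pb},T)=0$. So the class vanishes at $s=0$ after inverting $p$. Now apply Proposition~\ref{prop:der}(a).
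\end{proof}

\begin{prop}\label{prop:mixed}
If $\mathrm{ord}_{s=1}L(E,s)\geqslant2$, then $\kappa_{\alpha,\beta^{-1}}=\kappa_{\beta,\alpha^{-1}}=0$.
\end{prop}

\begin{proof}
Each class is the value at $s=0$ of an element of $\rH^1(G_{\Q,\Sigma},T)\ot\Lambda$. It suffices to show that this element vanishes rationally at the points of weight two. There Lemma~\ref{lem:diag} describes it by the tensor $w+\tau w$, which by Poincar\'e duality is a $G_\Q$-endomorphism of $\rH^1(\ol Z)$. The Galois representations of distinct newforms are irreducible and non-isomorphic, so this endomorphism is a linear combination $\mathcal H$ of Hecke correspondences.

The class is therefore the Kummer image under $\pi$ of the divisor $\sum_i\mathrm{pr}_{1*}(\Delta_i\cdot\mathrm{pr}_{23}^*\mathcal H)$, a Chow--Heegner point as in \cite{DRS}. This divisor is a combination of cusps, canonical divisors, and isolated fixed points of Hecke correspondences. Canonical divisors are cuspidal up to torsion, and the non-cuspidal fixed points are CM points. For every imaginary quadratic field $K''$ we have $L'(E/K'',1)=0$. By the Gross--Zagier formula \cite[Thm.~1.2]{YZZ}, the trace to $E(\Q)$ of the image of any CM point is then torsion. Corestricting from $K'$ to $\Q$ gives the result.
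\end{proof}

\subsection{Theta elements and central values}

Define
\[
\Theta_n:=\exp^*(\bkap_n|_{s=0})\in L[G_n].
\]
Its coefficients are bounded independently of $m$ and $n$. We identify a character $\nu$ of $G_n$ with $\nu\circ\nu_n$, and call it \emph{primitive} if it is non-trivial on each $G_\ell$. Let $g_\nu,h_\nu$ be the specializations of $\bfg_n,\bfh_n$ at $s=0$ and $\nu$. They are cusp forms of weight one. By Theorem~\ref{thm:ERL} and Lemma~\ref{lem:phi},
\begin{equation}\label{theta}
\Theta_n(\nu)=C_0\cdot\pi\,\mathrm{Tr}_{Y_n/Y}\bigl(g_\nu(\zeta_{p^e}q^{1/p^e})\,h_\nu(q^{1/p^e})\,d\log q\bigr).
\end{equation}
The constant $C_0$ is independent of $m,n,\nu$. It is non-zero because $\alpha\neq\pm1$. The two factors are the forms $g_\nu(A/C_1)$ and $h_\nu(A/C_2)$, with $\Gamma_0(p)$-structure given by the image of $A[p]$.

Let $\nu$ be primitive, and let $\Pi_f,\Pi_g,\Pi_h$ be the unitary automorphic representations attached to $E,g_\nu,h_\nu$. Up to a non-zero constant, \eqref{theta} equals $\prod_{\ell\mid n}(\ell+1)\cdot P(\varphi)$, where
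\[
P(\varphi)=\int_{[\mathrm{PGL}_2]}\varphi_f\varphi_g\varphi_h.
\]
Here $\varphi_g,\varphi_h$ are the two factors, and $\varphi_f\in\Pi_f$ is a vector of weight $-2$ determined by $\pi$. The Whittaker function of $\varphi=\varphi_f\ot\varphi_g\ot\varphi_h$ is $W_\Sigma\ot\bigotimes_{v\notin\Sigma}W_v$, where $W_\Sigma$ includes the infinite place and each $W_v$ is a product of normalized new vectors. Since $\nu$ is trivial above $\Sigma$, the vector $W_\Sigma$ does not depend on $m,n,\nu$.

At every place, one of the three representations is a tempered principal series. At a finite place one of its two characters may be taken unramified. Indeed, we can use $\Pi_f$ if $v\nmid N\infty$ and $\Pi_h$ otherwise, since $(c_\chi,N)=1$. Let $F$ run over the induced model of such a principal series, and $W',W''$ over the Whittaker models of the other two representations. Put $a(y)=\mathrm{diag}(y,1)$. The Rankin--Selberg integral
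\[
\sI_v=\int_{N\backslash\mathrm{PGL}_2(\Q_v)}W'(a(-1)x)\,W''(x)\,F(x)\,dx
\]
is a non-zero invariant trilinear form. By \cite[Lem.~3.4.2]{MV}, $\zeta_v(1)|\sI_v|^2$ is the integral of matrix coefficients in Ichino's formula \cite{Ich}. We call the test datum \emph{good} if $\sI_\Sigma(W_\Sigma)\neq0$, where $\sI_\Sigma=\bigotimes_{v\in\Sigma\cup\{\infty\}}\sI_v$. This condition does not depend on $\Sigma$.

\begin{lem}\label{lem:good}
Good test data exist.
\end{lem}

\begin{proof}
At infinity, the integral is a non-zero multiple of $\int_0^\infty ye^{-4\pi y}\,d^\times y$.

Let $q\neq p$ divide $ND_Kc_\chi$. Take $W'$ and $W''$ with Kirillov function $\mathbf 1_{\Z_q^\times}$. Put the unramified inducing character first, and take $F$ fixed by $K_1(q^j)$ and supported on $BK_1(q^j)$. For $j$ large, all three vectors are fixed by $K_1(q^j)$ and $\sI_q\neq0$. Vectors fixed by $K_1(q^j)$ are combinations of the standard old vectors. So we can choose $M,d_1,d_2$ as required.

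At $p$, realize $\Pi_{g,p}$ and $\Pi_{h,p}$ on locally constant sections over $\mathbf P^1(\Q_p)$. Order the inducing characters so that the Iwahori vectors supported on the big cell have $U_p$-eigenvalues $\alpha$ and $\alpha^{-1}$. Up to scalars, the vectors in \eqref{theta} are then the characteristic functions of the two balls of radius $p^{-e}$ given by $C_1$ and $C_2$. As $e$ varies, the $\mathrm{GL}_2(\Q_p)$-translates of their tensor product span the sections on $\mathbf P^1\times\mathbf P^1$ that vanish on the diagonal. The quotient by these sections is $\mathrm{Ind}(|\cdot|^{1/2},|\cdot|^{-1/2})$, since the two eigenvalues have product $1$. Its only irreducible quotient is trivial, so it has no non-zero map to the contragredient of $\Pi_{f,p}$. Hence $\sI_p$ is non-zero for some $e$ and some vector of $\Pi_{f,p}$. By averaging, this vector may be taken of the level of $Y$.

Finally, as $\pi$ varies, the vectors $\varphi_f$ span all vectors of weight $-2$ and of that level.
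\end{proof}

\begin{prop}\label{prop:interp}
Assume $L(E/K,\chi^2,1)\neq0$. There is a constant $C_1$, non-zero exactly when the datum is good, such that for all admissible $n$ and primitive $\nu$,
\[
\Theta_n(\nu)^2=C_1\cdot n\cdot L(E/K,\nu/\nu^\tau,1).
\]
\end{prop}

\begin{proof}
Let $\ell\mid n$. Then $\Pi_{g,\ell}$ is a principal series of conductor $\ell$, and $\Pi_{h,\ell}$ is its contragredient. Realize $\Pi_{h,\ell}$ with its unramified character first. Its new vector $F$ is supported on $BK_0(\ell)$, and we have
\[
\|F\|^2=\frac1{\ell+1},\qquad\|W_h\|^2=\zeta_\ell(1),\qquad
\sI_\ell=\frac1{\ell+1}\int_{\Q_\ell^\times}W_f(a(y))\,d^\times y=\frac{L(\frac12,\Pi_{f,\ell})}{\ell+1}.
\]
In Ichino's formula, express the three Petersson norms through adjoint $L$-values and local Whittaker norms. The adjoint $L$-values cancel, and the Euler factor at $\ell$ of the triple product $L$-value is replaced by
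\[
\frac{\zeta_\ell(2)}{\zeta_\ell(1)^2}\cdot\frac{\|W_h\|^2}{\|F\|^2}\cdot|\sI_\ell|^2=\frac{\ell}{(\ell+1)^2}\,L(\tfrac12,\Pi_{f,\ell})^2.
\]
That Euler factor is itself $L(\frac12,\Pi_{f,\ell})^2$. Therefore
\[
|P(\varphi)|^2=C\cdot|\sI_\Sigma(W_\Sigma)|^2\cdot\prod_{\ell\mid n}\frac{\ell}{(\ell+1)^2}\cdot L(E/K,\nu/\nu^\tau,1)\,L(E/K,\chi^2,1),
\]
with $C\neq0$ independent of $m,n,\nu$. This settles the case of a datum that is not good. For a good datum, it remains to show that $\ol{P(\varphi)}$ is a fixed non-zero multiple of $P(\varphi)$.

We have $\ol{P(\varphi)}=P(\varphi^\sharp)$, where $\sharp$ conjugates each factor and multiplies it by its central character composed with $\det$. This operation is a product of local ones. Ichino's formula shows that the linear form $P$ is proportional to the product of the normalized $\sI_v$. At $\Sigma$, the ratio $\sI_\Sigma(W_\Sigma^\sharp)/\sI_\Sigma(W_\Sigma)$ is a constant of absolute value one. Outside $\Sigma n$ the vectors are unchanged.

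At $\ell\mid n$, put $w=\left(\begin{smallmatrix}0&1\\-\ell&0\end{smallmatrix}\right)$. The local functional equation gives $wW_g=\varepsilon(\frac12,\Pi_{g,\ell})W_g^\sharp$, and likewise for $h$. The two root numbers have product $1$, since the representations are contragredient and their central characters have odd order. By invariance, $\sI_\ell(W_\ell^\sharp)$ is thus obtained from $\sI_\ell(W_\ell)$ by replacing $W_f$ with $w^{-1}W_f=a(\ell^{-1})W_f$. This does not change the integral over $\Q_\ell^\times$ above.
\end{proof}

\section{Comparison with Kato's Euler system}

In this section we relate the leading coefficient of $\Theta_n$ to those of its cyclotomic analogues.

\subsection{Kato's classes}

Put $E^+=E$ and $E^-=E^K$, and take for $\gamma$ the tautological character of the cyclotomic $\Z_p$-extension. Enlarge $\Sigma$ to contain the divisors of Kato's auxiliary integers. By \cite[Thms.~6.6, 9.7, 12.5 and \S\S13.3, 13.9--13.10]{Kato}, there are Euler systems $(\mathbf z^\pm_n)$ for $E^\pm$ over $\Q$ with the following properties.
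\begin{itemize}
\item $Q_\ell=1-a_\ell\ell^{-1}x+\ell^{-1}x^2$, with $x=\gamma(\Fr_\ell)^{\pm1}$.
\item $\mathbf z_1^+$ equals $\mathbf z$ up to a unit of $\Lambda_J$.
\item The elements $\theta_n^\pm=\exp^*(\mathbf z_n^\pm|_{s=0})\in L[G_n]$ satisfy $\theta_n^\pm(\nu)=C^\pm L(E^\pm,\nu_\Q,1)$ for primitive $\nu$. Here $\nu_\Q$ is the composite of $\nu$ with the transfer map.
\end{itemize}
The constants $C^\pm$ are non-zero. They are independent of $m,n,\nu$, because $\nu_\Q$ is trivial at $\Sigma$. Let $\mathbf z_\sn^\pm$ be the derivatives given by Proposition~\ref{prop:der}, and $z_\sn^\pm$ their reductions modulo $s$. We view $z_\sn^\pm$ in the $\pm$-eigenspace of $\tau$ on $\sH^1_\sn(K,V)$.

\subsection{Modular symbols over $K$}

Put $\nu_{\ol\lambda}=\nu_\lambda^\tau$. For an ideal $\fd\mid n\cO_K$, the characters $\nu_w$ with $w\mid\fd$ define a quotient $G_\fd$ of the ray class group modulo $\fd$. It is a product of cyclic groups of order $p^m$, with generators $1+t_w$.

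\begin{lem}\label{lem:Bianchi}
There are elements $\Xi_\fd\in\bC[G_\fd]$ with the following properties.
\begin{itemize}
\item[(a)] Their coefficients lie in a finitely generated subgroup of $\bC$ independent of $m,n,\fd$.
\item[(b)] $\aug_w\Xi_{\fd w}=-(1-a_\ell[w]+[w]^2)\,\Xi_\fd$ for $w\nmid\fd$ above $\ell$.
\item[(c)] $\Xi_\fd(\psi)=C_2\,\mathfrak g_\fd(\psi)\,L(E/K,\psi,1)$ for $\psi$ of conductor $\fd$. Here $C_2\neq0$ is a constant, and $\mathfrak g_\fd\in\ol\Z[G_\fd]$ has augmentation $(-1)^{\#\{w\mid\fd\}}$.
\end{itemize}
\end{lem}

\begin{proof}
This is the usual construction by modular symbols; see for instance \cite{Wil}. The base change of $\Pi_f$ to $K$ is cuspidal, and its newform gives a rapidly decreasing harmonic $1$-form on a Bianchi orbifold. Let $\varphi_K$ be the component of this form along vertical geodesics. Let $u_\fd$ be the adelic upper unipotent matrix with entry $1/\ell$ at each $w\mid\fd$ and $0$ elsewhere. Give $\widehat\cO_K^\times$ volume one, and put
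\[
\Xi_\fd(\psi)=\prod_{w\mid\fd}(\ell-1)\cdot\int_{K^\times\backslash\mathbf A_K^\times}\varphi_K(a(y)u_\fd)\,\psi(y)\,d^\times y.
\]
The integrand is invariant under the units congruent to $1$ modulo $\fd$. So $|\cO_K^\times|$ times each coefficient of $\Xi_\fd$ is a sum of integrals of the $1$-form between cusps. This gives (a), because homology relative to the cusps is finitely generated.

The integral unfolds to an Euler product, whose factors above $\Sigma$ and at infinity do not depend on $\psi$. Let $w\mid\fd$. If $\psi$ is ramified at $w$, the factor at $w$ is the Gauss sum $\sum_{x\in\mathbf F_\ell^\times}\psi_w(x)\zeta_\ell^x$. This gives (c). Otherwise the factor is
\[
(\ell-1)L_w-\ell=-(1-a_\ell\psi(w)+\psi(w)^2)\,L_w,
\]
where $L_w$ is the Euler factor of $L(E/K,\psi,1)$. This gives (b).
\end{proof}

\begin{thm}\label{thm:square}
Assume $L(E/K,\chi^2,1)\neq0$. There is a constant $C$, non-zero exactly when the datum is good, such that for every admissible sequence $\sn$,
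\[
\exp^*(\kappa_\sn)^2=(-1)^{|\sn|}\,C\cdot\exp^*(z_\sn^+)\cdot\exp^*(z_\sn^-).
\]
\end{thm}

\begin{proof}
Let $\mathbf B\supset\bC_p$ be the ring of bounded sequences in $\bC_p$ modulo those with limit zero. As $m\to\infty$, both $(1+t)^{p^m}-1$ and $((1+t)^{p^m}-1)/t$ tend to zero coefficientwise. So a bounded sequence of group ring elements defines a power series over $\mathbf B$, compatibly with products, and the norm elements go to zero. The ring $\cO_{\bC_p}[G_n]/(\mathrm N_\ell)_{\ell\mid n}$ is torsion-free, and its characters are the primitive ones. Hence \emph{two bounded sequences that agree at all primitive characters define the same power series}.

Put $r=|\sn|$. Since $Q_\ell\to0$, the series $\Theta_\sn$ and $\theta^\pm_\sn$ are divisible by $\prod t_\ell$. By Proposition~\ref{prop:der}(a), the coefficients of this monomial are $\exp^*(\kappa_\sn)$ and $\exp^*(z_\sn^\pm)$.

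The $\Xi_\fd$ are bounded by Lemma~\ref{lem:Bianchi}(a). We claim that, if $\fd$ has $k$ prime factors, then for some $\delta_\fd\in\mathbf B$,
\[
\Xi_\fd=\delta_\fd\prod_{w\mid\fd}t_w+(\text{terms of degree}>k).
\]
Indeed $a_\ell\to2$, so setting $t_w=0$ in $\Xi_\fd$ gives $-(1-[w])^2\,\Xi_{\fd/w}$. By induction this has order at least $k+1$. So each monomial of degree at most $k$ in $\Xi_\fd$ is divisible by every $t_w$, as claimed.

Take $\fd=n\cO_K$, so that $G_\fd=G_n\times G_n$. Let $\Xi^\pm$ and $\mathfrak g^\pm$ be the images of $\Xi_\fd$ and $\mathfrak g_\fd$ under $(x,y)\mapsto xy^{\pm1}$. The coefficient of $\prod t_\ell^2$ in $\Xi^\pm$ is $(\pm1)^r\delta_\fd$, and $\mathfrak g^\pm$ has constant term $1$. We have $L(E/K,\nu\nu^\tau,1)=L(E^+,\nu_\Q,1)L(E^-,\nu_\Q,1)$. So Lemma~\ref{lem:Bianchi}(c) and Proposition~\ref{prop:interp} show that
\[
C^+C^-\,\Xi^+=C_2\,\mathfrak g^+\,\theta_n^+\theta_n^-,\qquad C_1n\,\Xi^-=C_2\,\mathfrak g^-\,\Theta_n^2
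\]
at all primitive characters. These identities therefore hold for the power series. Compare the coefficients of $\prod t_\ell^2$, noting that $n_m\to1$. The theorem follows, with $C=C_1/C^+C^-$.
\end{proof}

\section{Proof of the main theorems}

Let $\cR(\sn)\subset\sH^1_\sn(K,V)$ be the space of classes that are transverse at all primes above $\sn$, and let $\cR^\pm(\sn)$ be its eigenspaces under $\tau$. Let $\cZ^\pm(\sn)$ and $\cL^\pm(\sn)$ be the kernel and image of $\loc_\pp$ on $\cR^\pm(\sn)$. By Poitou--Tate duality over $\Q$, each $\cL^\pm(\sn)$ is one of the two isotropic lines of $\rH^1(\Q_p,V)$.

Let $\cS(\sn)$ be the kernel of $\loc_{\pb}$ on $\cR(\sn)$. By Propositions~\ref{prop:der} and~\ref{prop:strict}, we have $\kappa_\sn\in\cS(\sn)$ and $z_\sn^\pm\in\cR^\pm(\sn)$. A class $x^++x^-$ lies in $\cS(\sn)$ if and only if $\loc_\pp x^+=\loc_\pp x^-$. Hence
\begin{equation}\label{dimS}
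\dim\cS(\sn)=\dim\cZ^+(\sn)+\dim\cZ^-(\sn)+\dim\bigl(\cL^+(\sn)\cap\cL^-(\sn)\bigr).
\end{equation}

\begin{prop}\label{prop:rank1}
If $\kappa_\sn\neq0$, then $\cS(\sn)=L\cdot\kappa_\sn$.
\end{prop}

\begin{proof}
For $\sn\lambda$ admissible and $y\in\cS(\sn)$, global reciprocity gives
\begin{equation}\label{recip}
\langle\kappa_{\sn\lambda},\tau y\rangle_\lambda+\langle\kappa_{\sn\lambda},\tau y\rangle_{\ol\lambda}=0.
\end{equation}
Suppose that $\dim\cS(\sn)\geqslant2$.

We first show that $\cS(\sn)$ lies in an eigenspace of $\tau$. If it does not, unique factorization in the symmetric algebra of $\sH^1_\sn(K,V)$ gives $x,y\in\cS(\sn)$ with $x\cdot\tau y\neq\tau x\cdot y$. By Lemma~\ref{lem:cheb}, choose $\lambda$ with $v_\lambda(\kappa_\sn)\neq0$ and $v_\lambda(x)v_\lambda(\tau y)\neq v_\lambda(\tau x)v_\lambda(y)$. Then $\tau\cS(\sn)$ surjects onto the sum of the unramified lines at $\lambda$ and $\ol\lambda$. So \eqref{recip} forces $\loc_\lambda\kappa_{\sn\lambda}=0$, contrary to Proposition~\ref{prop:der}(b).

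Thus $\tau$ acts on $\cS(\sn)$ by a sign $\eta$. Choose $\lambda$ with $v_\lambda(\kappa_\sn)\neq0$, and a non-zero $y\in\cS(\sn)$ with $v_\lambda(y)=0$. Then $y$ vanishes at $\lambda$ and at $\ol\lambda$, so $y\in\cS(\sn\lambda)$. The class $\kappa_{\sn\lambda}$ is ramified at $\lambda$, so it is independent of $y$. By the previous paragraph applied to $\sn\lambda$, the element $\tau$ acts on $\cS(\sn\lambda)$ by a sign, which must be $\eta$. Now apply \eqref{recip} to $\kappa_\sn$. Its two terms are equal and non-zero, a contradiction.
\end{proof}

From now on assume \eqref{H}. The root numbers of $L(E/K,\chi^2,s)$ and $L(E/K,s)$ agree, because $\chi^2$ is trivial at the non-split places dividing $N\infty$. So $E$ has root number $+1$, and $\dim\Sel(\Q,V)$ is even by \cite{DD}. This dimension is $d+1$ if $\cL^+(\emptyset)=\rH^1_f$, and $d$ otherwise. Also $\Sel(\Q,V_pE^K)=0$ by \cite[Thm.~14.2]{Kato}. Therefore
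\begin{equation}\label{start}
\dim\cZ^+(\emptyset)=d,\qquad \cL^+(\emptyset)=\rH^1_f\iff d\text{ is odd},\qquad\cZ^-(\emptyset)=0,\qquad\cL^-(\emptyset)\neq\rH^1_f.
\end{equation}

We build a chain $\sn_0=\emptyset$, $\sn_{j+1}=\sn_j\lambda_{j+1}$. By Lemma~\ref{lem:cheb}, we can require $v_{\lambda_{j+1}}$ to be non-zero on any finite list of non-zero classes in $\sH^1_{\sn_j}(K,V)$. We put on the list a vector from each non-zero space among $\cZ^\pm(\sn_j)$, $\cR^\pm(\sn_j)$ and $\cS(\sn_j)$, together with the classes named in the proof of Lemma~\ref{lem:index}. We call such a chain \emph{generic}.

\begin{lem}\label{lem:chain}
For a generic chain, $\dim\cZ^+(\sn_j)=\max(d-j,0)$ and $\cZ^-(\sn_j)=0$. Moreover, $\cL^+(\sn_j)=\rH^1_f$ exactly when $\max(d,j)$ is odd, and $\cL^-(\sn_j)=\rH^1_f$ exactly when $j$ is odd.
\end{lem}

\begin{proof}
Fix a sign and drop it from the notation. Write $\sn=\sn_j$ and $\lambda=\lambda_{j+1}$. We use global reciprocity over $\Q$.

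Suppose that $\cZ(\sn)\neq0$. Pairing with $\cZ(\sn)$ shows that $\cR(\sn\lambda)$ vanishes at $\ell$. So $\cR(\sn\lambda)=\cR(\sn)\cap\ker v_\lambda$. Thus $\dim\cZ$ drops by one and the line $\cL$ is unchanged.

Suppose that $\cZ(\sn)=0$, so that $\cR(\sn)$ is a line on which $v_\lambda$ is injective. A non-zero class of $\cR(\sn\lambda)$ is then non-zero at $\ell$. It pairs non-trivially with $\cR(\sn)$ at $\ell$, and hence also at $p$. Thus $\cZ(\sn\lambda)=0$, and $\cL$ passes to the other isotropic line.

The lemma now follows from \eqref{start}.
\end{proof}

\begin{lem}\label{lem:index}
For a generic chain and $j\geqslant d$, we have $z^-_{\sn_j}\neq0$. Moreover, $z^+_{\sn_j}\neq0$ if and only if \eqref{MC} holds.
\end{lem}

\begin{proof}
Fix a sign, and let $\mathbf V$ be the cyclotomic deformation attached to $E^\pm$. Let $\mathbf R(\sn)\subset\sH^1_\sn(\Q,\mathbf V)$ be the module of classes transverse at $\sn$. It is free over $\Lh$, and $\mathbf R(\sn)/s$ embeds in $\cR^\pm(\sn)$. Let $\mathbf X(\sn)$ be the dual Selmer group. It consists of the classes in $\varinjlim_k\sH^1_\sn(\Q,(\mathbf V/s^k)^*(1))$ that are transverse at $\sn$ and zero at $p$. Its $s$-torsion is $\cZ^\pm(\sn)$. These assertions use the vanishing of $\rH^0$ of $V$, globally and at $\Sigma$, and the fact that the transverse condition is a direct summand.

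The local $\rH^2$ of $V$ vanishes at $\Sigma$, so $\mathbf X(\emptyset)$ is dual to $\mathbf H^2\ot\Lh$ for $E^\pm$. By \cite[Thms.~12.4, 12.5]{Kato} it has finite length, $\mathbf R(\emptyset)=\mathbf H^1\ot\Lh$ has rank one, and $\mathbf z_\emptyset^\pm\neq0$. We claim that these properties persist along the chain, and that
\[
\iota(\sn):=\mathrm{length}\bigl(\mathbf R(\sn)/\Lh\mathbf z^\pm_\sn\bigr)-\mathrm{length}\,\mathbf X(\sn)
\]
is constant along it.

Let $\sn=\sn_j$ and $\lambda=\lambda_{j+1}$. Let $x$ be a generator of $\mathbf R(\sn)$ with $\mathbf z_\sn^\pm=s^ix$, and let $s^a$ be the exponent of $\mathbf X(\sn)$. We require $v_\lambda$ to be non-zero on $x\bmod s$ and, if $a>0$, on some element of $s^{a-1}\mathbf X(\sn)$. Then $\loc_\ell$ maps $\mathbf R(\sn)$ isomorphically onto $\sH^1_{\rm ur}\ot\Lh$, and $\loc_\ell\mathbf X(\sn)$ is cyclic of length $a$.

Relax the condition at $\ell$ in $\mathbf R(\sn)$. By Poitou--Tate duality, $\loc_\ell$ maps the resulting module isomorphically onto
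\[
(\sH^1_{\rm ur}\ot\Lh)\oplus(\sH^1_{\rm tr}\ot s^a\Lh).
\]
So $\mathbf R(\sn\lambda)\simeq\sH^1_{\rm tr}\ot s^a\Lh$. By Proposition~\ref{prop:der}(b), the class $\mathbf z^\pm_{\sn\lambda}$ generates $\sH^1_{\rm tr}\ot s^i\Lh$. Hence the first length drops by $a$. Pairing with $x$ shows that $\mathbf X(\sn\lambda)$ vanishes at $\ell$, so it is the kernel of $\loc_\ell$ on $\mathbf X(\sn)$. Hence the second length also drops by $a$. This proves the claim.

For $j\geqslant d$ we have $\mathbf X(\sn_j)=0$ by Lemma~\ref{lem:chain}. So $z^\pm_{\sn_j}\neq0$ if and only if $\iota(\emptyset)=0$. For $E^+$ this condition is \eqref{MC}. For $E^-$ it holds, because $\cZ^-(\emptyset)=0$ and $\exp^*(z_\emptyset^-)=C^-L(E^K,1)\neq0$.
\end{proof}

\begin{prop}\label{prop:main}
Suppose that $d\geqslant1$. For a generic chain, $\kappa_{\sn_{d-1}}\neq0$ if and only if the datum is good and \eqref{MC} holds.
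\end{prop}

\begin{proof}
Let $j\geqslant d-1$. By \eqref{dimS} and Lemma~\ref{lem:chain}, $\cS(\sn_j)$ is a line, and $v_{\lambda_{j+1}}$ is injective on it. If $\kappa_{\sn_j}\neq0$, then $\kappa_{\sn_{j+1}}\neq0$ by Proposition~\ref{prop:der}(b). If $\kappa_{\sn_j}=0$, the same proposition shows that $\kappa_{\sn_{j+1}}$ vanishes at both primes above $\ell_{j+1}$. It then lies in $\cS(\sn_j)\cap\ker v_{\lambda_{j+1}}=0$. So the vanishing of $\kappa_{\sn_j}$ does not depend on $j\geqslant d-1$.

Take $j\geqslant d$ even. By Lemma~\ref{lem:chain}, $\loc_\pp$ maps each of $\cS(\sn_j)$, $\cR^+(\sn_j)$ and $\cR^-(\sn_j)$ isomorphically onto the isotropic line different from $\rH^1_f$. So $\exp^*$ is injective on all three. Now apply Theorem~\ref{thm:square} and Lemma~\ref{lem:index}.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The classes in $\Str(\Q,V)$ killed by all $v_\lambda$ with $\lambda\in\sn$ form a subspace of $\cS(\sn)$ of dimension at least $d-|\sn|$. So (a) follows from Proposition~\ref{prop:rank1}.

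Assume \eqref{MC}. If $d=0$, then Lemma~\ref{lem:index} and \eqref{start} give $\exp^*(z_\emptyset^+)\neq0$, contrary to $L(E,1)=0$. So $d\geqslant1$.

Let $H_0$ be a hyperplane in $\Str(\Q,V)$. Choose a generic chain such that, for each $j<d-1$, the form $v_{\lambda_{j+1}}$ is also non-zero on $H_0\cap\cZ^+(\sn_j)$. Then $H_0\cap\cZ^+(\sn_{d-1})=0$. By Proposition~\ref{prop:main}, the class $\kappa_{\sn_{d-1}}$ spans $\cS(\sn_{d-1})=\cZ^+(\sn_{d-1})$, so it does not lie in $H_0$. Hence the classes with $|\sn|=d-1$ span $\Str(\Q,V)$, and $\rho=d-1$. Finally, $\dim\Sel(\Q,V)$ is the even member of $\{d,d+1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Since $E$ has root number $+1$ and $L(E,1)=0$, the two mixed classes vanish by Proposition~\ref{prop:mixed}. Proposition~\ref{prop:interp} with $n=1$ gives $\exp^*(\kappa_\emptyset)=0$. Together with Proposition~\ref{prop:strict}, this puts $\kappa_\emptyset$ in $\Sel(K,V)=\Sel(\Q,V)$. As $\kappa_\emptyset$ vanishes at $\pb$, it lies in $\Str(\Q,V)$, and $\kappa_{\alpha,\alpha^{-1}}=2\kappa_\emptyset$.

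If $\kappa_\emptyset\neq0$, then $d\geqslant1$, and so $d=1$ by Theorem~B(a). When $d=1$, Proposition~\ref{prop:main} says that $\kappa_\emptyset\neq0$ exactly when the datum is good and \eqref{MC} holds.
\end{proof}

Corollary~C follows from Theorem~A, applied to $\chi$ and $\chi^{-1}$, because $d=1$ forces $\dim\Sel(\Q,V)=2$. For the last assertion of Corollary~D, note that a rational point of infinite order has non-zero image in $E(\Q_p)\widehat\ot\Q_p$. So rank $2$ and the finiteness assumption give $d=1$.

\begin{thebibliography}{BSTW}

\bibitem[BCGS]{BCGS} A.~Burungale, F.~Castella, G.~Grossi and C.~Skinner, \emph{Non-vanishing of Kolyvagin systems and Iwasawa theory}, arXiv:2312.09301.
\bibitem[BCS]{BCS} A.~Burungale, F.~Castella and C.~Skinner, \emph{Base change and Iwasawa main conjectures for $\mathrm{GL}_2$}, arXiv:2405.00270.
\bibitem[BS]{BS} A.~Burungale and M.~Sangiovanni Vincentelli, \emph{Theta classes on modular curves and Euler systems II}, arXiv:2612.04472.
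\bibitem[BSTW]{BSTW} A.~Burungale, C.~Skinner, Y.~Tian and X.~Wan, \emph{Zeta elements for elliptic curves and applications}, arXiv:2409.01350.
\bibitem[BT]{BT} A.~Burungale and Y.~Tian, \emph{Notes on the $p$-converse to the Gross--Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI}, arXiv:2612.09147.
\bibitem[Ca1]{Cas1} F.~Castella, \emph{Nonvanishing of generalised Kato classes and Iwasawa main conjectures}, arXiv:2312.01481.
\bibitem[Ca2]{Cas2} F.~Castella, \emph{Generalised Kato classes on CM elliptic curves of rank $2$}, arXiv:2204.09608.
\bibitem[CD]{CD} F.~Castella and K.~T.~Do, \emph{Diagonal cycles and anticyclotomic Iwasawa theory of modular forms}, arXiv:2303.06751.
\bibitem[CGS]{CGS} F.~Castella, G.~Grossi and C.~Skinner, \emph{Mazur's main conjecture at Eisenstein primes}, arXiv:2303.04373.
\bibitem[CH]{CH} F.~Castella and M.-L.~Hsieh, \emph{On the non-vanishing of generalized Kato classes for elliptic curves of rank $2$}, arXiv:1809.09066 (whose numbering we use); Forum Math. Sigma \textbf{10} (2022).
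\bibitem[CLW]{CLW} F.~Castella, Z.~Liu and X.~Wan, \emph{Kato's main conjecture for nonordinary modular forms}, arXiv:2608.29470.
\bibitem[CV]{CV} C.~Cornut and V.~Vatsal, \emph{Nontriviality of Rankin--Selberg $L$-functions and CM points}, LMS Lecture Note Ser. \textbf{320} (2007).
\bibitem[DR1]{DR1} H.~Darmon and V.~Rotger, \emph{Diagonal cycles and Euler systems II}, J. Amer. Math. Soc. \textbf{30} (2017).
\bibitem[DR2]{DR2} H.~Darmon and V.~Rotger, \emph{Elliptic curves of rank two and generalised Kato classes}, Res. Math. Sci. \textbf{3} (2016).
\bibitem[DR3]{DR3} H.~Darmon and V.~Rotger, \emph{$p$-adic families of diagonal cycles}, Ast\'erisque \textbf{434} (2022).
\bibitem[DRS]{DRS} H.~Darmon, V.~Rotger and I.~Sols, \emph{Iterated integrals, diagonal cycles and rational points on elliptic curves}, Publ. Math. Besan\c{c}on (2012).
\bibitem[DD]{DD} T.~Dokchitser and V.~Dokchitser, \emph{On the Birch--Swinnerton-Dyer quotients modulo squares}, Ann. of Math. \textbf{172} (2010).
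\bibitem[FW]{FW} O.~Fouquet and X.~Wan, \emph{The Iwasawa main conjecture for universal families of modular motives}, arXiv:2107.13726.
\bibitem[FH]{FH} S.~Friedberg and J.~Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$}, Ann. of Math. \textbf{142} (1995).
\bibitem[Hy]{Hyo} O.~Hyodo, \emph{On the Hodge--Tate decomposition in the imperfect residue field case}, J. reine angew. Math. \textbf{365} (1986).
\bibitem[Ic]{Ich} A.~Ichino, \emph{Trilinear forms and the central values of triple product $L$-functions}, Duke Math. J. \textbf{145} (2008).
\bibitem[Ka1]{KatoL} K.~Kato, \emph{Lectures on the approach to Iwasawa theory for Hasse--Weil $L$-functions via $B_{\rm dR}$}, Lecture Notes in Math. \textbf{1553} (1993).
\bibitem[Ka2]{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004).
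\bibitem[KY]{KY} T.~Keller and M.~Yin, \emph{On the anticyclotomic Iwasawa theory of newforms at Eisenstein primes of semistable reduction}, arXiv:2402.12781.
\bibitem[Ki]{Kim} C.-H.~Kim, \emph{The structure of Selmer groups and the Iwasawa main conjecture for elliptic curves}, arXiv:2203.12159.
\bibitem[KLZ]{KLZ} G.~Kings, D.~Loeffler and S.~L.~Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. \textbf{5} (2017).
\bibitem[Ko]{Kob} S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003).
\bibitem[Ku]{Kur} M.~Kurihara, \emph{The structure of Selmer groups of elliptic curves and modular symbols}, in Iwasawa Theory 2012, Springer, 2014.
\bibitem[MR]{MR} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004).
\bibitem[MV]{MV} P.~Michel and A.~Venkatesh, \emph{The subconvexity problem for $\mathrm{GL}_2$}, Publ. Math. IH\'ES \textbf{111} (2010).
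\bibitem[NN]{NN} J.~Nekov\'a\v{r} and W.~Nizio{\l}, \emph{Syntomic cohomology and $p$-adic regulators for varieties over $p$-adic fields}, Algebra Number Theory \textbf{10} (2016).
\bibitem[Oh1]{Oh1} M.~Ohta, \emph{On the $p$-adic Eichler--Shimura isomorphism for $\Lambda$-adic cusp forms}, J. reine angew. Math. \textbf{463} (1995).
\bibitem[Oh2]{Oh2} M.~Ohta, \emph{Ordinary $p$-adic \'etale cohomology groups attached to towers of elliptic modular curves II}, Math. Ann. \textbf{318} (2000).
\bibitem[Sc]{Sch} A.~J.~Scholl, \emph{An introduction to Kato's Euler systems}, LMS Lecture Note Ser. \textbf{254} (1998).
\bibitem[Sk]{Ski} C.~Skinner, \emph{Multiplicative reduction and the cyclotomic main conjecture for $\mathrm{GL}_2$}, Pacific J. Math. \textbf{283} (2016).
\bibitem[Sw]{Swe} N.~Sweeting, \emph{Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, arXiv:2012.11771.
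\bibitem[Wi]{Wil} C.~Williams, \emph{$P$-adic $L$-functions of Bianchi modular forms}, Proc. Lond. Math. Soc. \textbf{114} (2017).
\bibitem[YZZ]{YZZ} X.~Yuan, S.-W.~Zhang and W.~Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Stud. \textbf{184} (2013).

\end{thebibliography}

\end{document}
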